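\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\let\e\varepsilon
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\renewcommand{\theexample}{\Alph{example}}
\numberwithin{equation}{section}

\begin{document}

\title{Stability and Exploration in Linear Sarsa and Q-Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the two basic control algorithms of reinforcement learning, Sarsa($\lambda$) and Q-learning, can diverge under linear function approximation with finitely many feature vectors. The algorithms are taken in their original form, without projection or regularization, and we make no ergodicity assumption.

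Sarsa($\lambda$) cannot diverge. For small constant step sizes and for the usual decreasing ones, its weights are bounded along \emph{every} trajectory, whatever the policy and the environment. For $\e$-greedy Q-learning with $m$ actions and discount $\gamma$, the weights are almost surely bounded in every environment if and only if $\e(1-1/m)\le 1-\gamma^2$.

In both cases the values of the persistently visited features end up in a region that does not depend on the initial weights or on the visiting frequencies. Its radius is governed by the elementary vectors of the space of value functions. In dimension $d$ it grows at most as the $d$-th power of their imbalance, and this exponent is attained.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bootstrapping and divergence}
Temporal-difference methods move an estimate towards a target that is computed from the estimate itself. With linear function approximation this feedback can drive the weights to infinity~\cite{Baird,TV}. Tsitsiklis and Van Roy~\cite{TV} proved that the weights converge when the data come from one fixed policy in an ergodic Markov chain.

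In control, the policy is derived from the weights and changes at every step. Convergence is then too much to ask, since Sarsa can oscillate for ever~\cite{Gordon96}. Sutton~\cite{Sutton99} included the behaviour of linear Sarsa($\lambda$) among the main open theoretical problems of the field. Sutton and Barto~\cite[\S11.2]{SB} raise the corresponding problem for Q-learning with an $\e$-greedy policy. Both problems begin with the following question.
\begin{quote}
Q. Can the weights diverge when the algorithm follows, always or most of the time, the policy that it is evaluating?
\end{quote}

Several partial answers exist. Gordon~\cite{Gordon01} proved convergence to a bounded region for Sarsa(0) when the policy is frozen during each episode. Convergence to a point is known when the policy depends on the weights with a small Lipschitz constant~\cite{PP,MMR,ZXL}. Zhang, Tachet des Combes and Laroche~\cite{ZTL} allow any Lipschitz constant but add a projection, and they point out that the size of the limiting region is poorly understood. For Q-learning, Meyn~\cite{Meyn} and Liu, Xie and Zhang~\cite{LXZ} prove boundedness for a softmax policy whose temperature is tied to the norm of the weights, under ergodicity assumptions and with little exploration.

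The usual analysis takes its restoring force from the smallest eigenvalue of $\Phi^TD\Phi$, where $\Phi$ is the feature matrix and the diagonal matrix $D$ holds the visiting frequencies. A greedy policy can make this eigenvalue arbitrarily small. Under a discontinuous policy the frequencies need not even exist.

De Greef, Masroor, Peletier and Pendavingh~\cite{GMPP} met a similar degeneracy in chemical reaction networks, where $D$ holds equilibrium concentrations. They took the supremum over \emph{all} positive $D$. Only sign conditions survive this operation, and the worst case is a maximum over finitely many elementary vectors. We use elementary vectors to express our constants, and this maximum to prove a lower bound. The visiting frequencies do not appear in our answer to question Q.

\subsection{Content of this paper}
Section~\ref{sec:setup} defines the algorithms and the constants that we use. In Section~\ref{sec:features} we show that every weight vector is close to one whose values are all either zero or large. Section~\ref{sec:sarsa} deduces that Sarsa($\lambda$) is bounded along every trajectory, and Section~\ref{sec:Q} determines exactly how much exploration Q-learning tolerates. Section~\ref{sec:size} gives lower bounds on the size of the limiting region. Section~\ref{sec:discussion} discusses the scope of the results and their relation to earlier work.

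\section{Setup}\label{sec:setup}

\subsection{Features and elementary vectors}
Each state--action pair $(s,a)$ has a \emph{feature} $\phi(s,a)\in\R^d$, with Euclidean norm $\|\phi(s,a)\|\le1$. A weight vector $w$ gives it the \emph{value} $w\cdot\phi(s,a)$. We assume that there are only $n<\infty$ distinct features, not all zero, and we collect them as the rows of a matrix $\Phi$. This holds for every finite decision process, and also for tile coding and other binary features on a continuous state space. The features need not span $\R^d$.

\begin{definition}[Imbalance]
Let $W=\operatorname{range}\Phi\subset\R^n$. A nonzero $u\in W$ is \emph{elementary} if its support is minimal among the nonzero vectors of $W$. We set
\begin{align*}
\kappa&:=\max\{|u_i/u_j| : u\text{ elementary in }W,\ u_j\ne0\},\\
\sigma&:=\min\{\|\Phi x\|_\infty : x\text{ in the span of the features},\ \|x\|=1\},\qquad \chi:=d\kappa/\sigma .
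\end{align*}
\end{definition}

An elementary vector is determined by its support up to a scalar, so $\kappa$ is finite. It is known in linear programming as the circuit imbalance~\cite{ENV}. Since $\kappa\ge1$ and $0<\sigma\le1$, we have $\chi\ge1$. Adding the zero feature changes none of these numbers.

\subsection{The algorithms}
A \emph{trajectory} is any sequence of features $\phi_t$, rewards $r_t$ and flags $\iota_t\in\{0,1\}$, $t\ge0$. The flag $\iota_t=0$ marks the start of a new episode. We assume $|r_t|\le R$ for some $R>0$, and we fix a discount $0\le\gamma<1$ and step sizes $\alpha_t>0$.

\begin{definition}[Sarsa($\lambda$)]
For $0\le\lambda\le1$ and $z_{-1}=0$,
\begin{equation}\label{eq:sarsa}
z_t=\iota_t\gamma\lambda z_{t-1}+\phi_t,\qquad
w_{t+1}=w_t+\alpha_t\bigl(r_t+\iota_{t+1}\gamma\, w_t\cdot\phi_{t+1}-w_t\cdot\phi_t\bigr)z_t .
\end{equation}
\end{definition}

No policy appears in this definition, because our result will hold however the trajectory is produced. With state features, \eqref{eq:sarsa} is TD($\lambda$).

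\begin{definition}[Q-learning]
For states $S_t$, actions $A_t$ from a set of $m$ actions, and $\phi_t=\phi(S_t,A_t)$,
\begin{equation}\label{eq:Q}
w_{t+1}=w_t+\alpha_t\Bigl(r_t+\iota_{t+1}\gamma\max_a w_t\cdot\phi(S_{t+1},a)-w_t\cdot\phi_t\Bigr)\phi_t .
\end{equation}
We write $\cF_t$ for the history just before $A_t$ is drawn; it determines $S_t$ and $w_t$. The environment need not be Markovian or stationary.
\end{definition}

A feature $\phi$ is \emph{persistent} if $\sum_t\alpha_t\one\{\phi_t=\phi\}=\infty$. We write $\Pi$ for the orthogonal projection onto the span of the persistent features. If these span $\R^d$, then $\Pi$ is the identity.

\begin{example}\label{ex:A}
Let $d=1$, with features $1/k$ and $1$, where $k>1$. Then $\kappa=k$ and $\sigma=1$. A transition from the first feature to the second, with zero reward, multiplies $w$ by $1+\alpha(\gamma-1/k)/k$. If $\gamma k>1$, repeating this one update makes $w$ diverge~\cite{TV,SB}. Such a sequence of updates is not a trajectory, because the second feature is entered and never left.
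\end{example}

\subsection{Maximization over visiting frequencies}
Suppose that there is no bootstrapping, that the features are sampled with positive frequencies $D$, and that feature $i$ alone earns a reward, equal to $1$. The learned values are then the weighted projection $u^D$ of $e_i$, defined by $u^D\in W$ and $D(u^D-e_i)\in W^\perp$. The characterization of maximal inverse Precision in~\cite{GMPP} says that, for any subspace $W$ and $o\ne i$,
\begin{equation}\label{eq:GMPP}
\sup_D u_o^D=\max\{u_o : u=0,\text{ or $u$ is elementary in $W$ and }u_i=1\}.
\end{equation}
Reversing the sign of coordinate $o$ gives the same formula with absolute values. Thus $\kappa$, when it exceeds $1$, is the largest factor by which a choice of frequencies can amplify a reward at another feature. (The finiteness of such suprema is classical~\cite{Stewart,Todd}.) We shall see that the same number controls the dynamics.

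\section{Results: Properties of the features}\label{sec:features}

Call $g\in\R^d$ \emph{$a$-separated} if each of the values $g\cdot\phi$ is either zero or at least $a$ in absolute value. Near such a vector the small values stay small and the large ones keep their sign.

\begin{theorem}[Rounding to a separated vector]\label{th:round}
Let $w\in\R^d$, $b_0>0$ and $M\ge1$. There are a number $b$ and an $Mb$-separated vector $g$ such that
\[
b_0\le b\le b_0\bigl((M+1)\chi\bigr)^d,\qquad \|w-g\|\le b,\qquad \|g\|\le\|w\| .
\]
\end{theorem}

The bound on $b$ does not depend on $w$. To prove it we need one lemma, which uses the basis of elementary vectors that also underlies~\eqref{eq:GMPP}.

\begin{lemma}\label{lem:lift}
Let $I$ be a linearly independent set of features, and $P_I$ the orthogonal projection onto its span. If $|w\cdot\phi|\le\theta$ for all $\phi\in I$, then $\|P_Iw\|\le\chi\theta$.
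\end{lemma}

\begin{proof}
Extend $I$ to a maximal independent set $J$ of features. Restriction to the coordinates in $J$ is a bijection from $W$ to $\R^J$. For $\phi\in J$, let $u^\phi\in W$ be equal to $1$ at $\phi$ and to $0$ on the rest of $J$. Any vector of $W$ whose support lies in that of $u^\phi$ vanishes on $J\setminus\{\phi\}$, and so is a multiple of $u^\phi$. Hence $u^\phi$ is elementary, and $\|u^\phi\|_\infty\le\kappa$.

Write $\sum_{\phi\in I}(w\cdot\phi)u^\phi=\Phi x$, with $x$ in the span of the features. Then $\|x\|\le d\kappa\theta/\sigma$. The vectors $x$ and $w$ have the same values on $I$, so $P_Iw=P_Ix$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:round}]
Put $b_k=b_0((M+1)\chi)^k$. We build independent sets $I_k$ of $k$ features with $\|P_{I_k}w\|\le b_k$, starting from $I_0=\emptyset$. Given $I_k$, let $g=w-P_{I_k}w$. If $g$ is $Mb_k$-separated, we stop and take $b=b_k$.

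Otherwise some feature has $0<|g\cdot\phi|<Mb_k$. It lies outside the span of $I_k$, and $|w\cdot\phi|\le(M+1)b_k$. The features in $I_k$ satisfy the same bound, so Lemma~\ref{lem:lift} allows us to take $I_{k+1}=I_k\cup\{\phi\}$. The process stops at some $k\le d$.
\end{proof}

\section{Results: Properties of Sarsa($\lambda$)}\label{sec:sarsa}

\begin{theorem}[Sarsa($\lambda$) is bounded along every trajectory]\label{th:sarsa}
Let
\[
\bar\alpha:=10^{-4}(1-\gamma)(1-\gamma\lambda)^3,\qquad
B:=R\left(\frac{1300\,\chi}{(1-\gamma)(1-\gamma\lambda)^2}\right)^{d},
\]
and assume that
\begin{equation}\label{eq:steps}
\alpha_t\le\bar\alpha\qquad\text{and}\qquad|\alpha_{t+1}-\alpha_t|\le\bar\alpha\,\alpha_t\qquad\text{for all }t.
\end{equation}
Then, for every trajectory, the iterates~\eqref{eq:sarsa} satisfy
\[
\|w_t\|\le2\|w_0\|+4B\quad\text{for all }t,\qquad\|\Pi w_t\|\le2B\quad\text{for all large }t.
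\]
If~\eqref{eq:steps} holds only for $t\ge t_1$, then the conclusions hold for $t\ge t_1$, with $w_{t_1}$ in place of $w_0$.
\end{theorem}

\begin{example}
The theorem covers every constant step size up to $\bar\alpha$, a limit that does not depend on $\Phi$. It also covers $\alpha_t=a(t+1)^{-p}$ for all $a,p>0$. The policy may be greedy, $\e$-greedy or softmax, or it may be chosen by an adversary who sees the weights.
\end{example}

We prove the theorem by looking backwards from a time at which the weights are largest. We round the weights at that time to a separated vector $g$. While $w_t$ is near $g$, the quantity $g\cdot w_t$ can hardly increase. It follows that the weights cannot have come from far away.

Throughout this section we write
\[
\nu=\gamma\lambda,\qquad Z=\frac1{1-\nu},\qquad c=\frac{(1-\gamma)(1-\nu)}2,\qquad M=\frac{640Z}{c}.
\]
Thus $\|z_t\|\le Z$, $\bar\alpha=c/(5000Z^2)$, and $R((M+1)\chi)^d\le B$. For $g\in\R^d$ put $v_s=g\cdot\phi_s$ and $y_s=g\cdot z_s$, and define the quadratic form
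\[
C_s(g):=\iota_s\bigl(2\gamma y_{s-1}y_s-(\gamma+\nu)y_{s-1}^2\bigr)+c\,(y_s^2-y_{s-1}^2).
\]
As a form in $(y_{s-1},y_s)$, it has a symmetric matrix whose absolute row sums are at most $3$. With $Y_s(g):=(y_{s-1}^2+y_s^2)^{1/2}$, the associated bilinear form therefore satisfies
\begin{equation}\label{eq:form}
|C_s(g,x)|\le3Y_s(g)Y_s(x),\qquad Y_s(x)^2\le2Z^2\|x\|^2 .
\end{equation}

The first lemma is the one place where we use that each transition starts where the previous one ended.

\begin{lemma}\label{lem:diss}
For every $g$, the numbers $\delta_s^0:=\iota_{s+1}\gamma v_{s+1}-v_s$ satisfy
\[
2\alpha_sy_s\delta^0_s\le\alpha_{s+1}C_{s+1}(g)-\alpha_sC_s(g)-\frac c2\,\alpha_s\bigl(y_{s-1}^2+y_s^2+y_{s+1}^2\bigr).
\]
\end{lemma}

\begin{proof}
Substituting $v_s=y_s-\iota_s\nu y_{s-1}$ gives
\begin{align*}
2y_s\delta_s^0-C_{s+1}(g)+C_s(g)={}&-2y_s^2+\iota_{s+1}(\gamma+\nu-2\gamma\nu)y_s^2\\
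&+\iota_s(\gamma+\nu)(2y_{s-1}y_s-y_{s-1}^2)+c\,(2y_s^2-y_{s-1}^2-y_{s+1}^2).
\end{align*}
We have $\gamma+\nu-2\gamma\nu\ge0$ and $2y_{s-1}y_s-y_{s-1}^2\le y_s^2$. The right-hand side is therefore at most
\[
\bigl(2c-2(1-\gamma)(1-\nu)\bigr)y_s^2-c\,(y_{s-1}^2+y_{s+1}^2)\le-c\,(y_{s-1}^2+y_s^2+y_{s+1}^2).
\]
Multiply by $\alpha_s$. By~\eqref{eq:steps} and~\eqref{eq:form}, replacing $\alpha_sC_{s+1}(g)$ by $\alpha_{s+1}C_{s+1}(g)$ costs at most $3\bar\alpha\alpha_s(y_s^2+y_{s+1}^2)$, and $3\bar\alpha\le c/2$.
\end{proof}

We measure the size of the weights by
\[
E_s:=\|w_s\|^2-\alpha_sC_s(w_s).
\]
By~\eqref{eq:form}, $|E_s-\|w_s\|^2|\le10^{-3}\|w_s\|^2$.

\begin{lemma}\label{lem:back}
Suppose that $E_t\le E_T+R^2$ for $t_0\le t\le T$. Let $g$ and $b$ be given by Theorem~\ref{th:round} for $w=w_T$ and $b_0=R$. Then
\begin{equation}\label{eq:back}
\|w_t-g\|\le2b\quad\text{for }t_0\le t\le T,\qquad\text{and}\qquad\sum_{s=t_0}^{T-1}\alpha_s\one\{g\cdot\phi_s\ne0\}\le1 .
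\end{equation}
\end{lemma}

\begin{proof}
Put $x_s=w_s-g$, so that $\|x_T\|\le b$. We use downward induction on $t$. Let $t_0\le t<T$, assume that $\|x_s\|\le2b$ for $t<s\le T$, and set
\[
\cD:=\sum_{s=t}^{T-1}\alpha_s\bigl(y_{s-1}^2+y_s^2+y_{s+1}^2\bigr).
\]
Since $v_s^2\le2(y_{s-1}^2+y_s^2)$, we have $\sum_{s=t}^{T-1}\alpha_sv_s^2\le2\cD$.

The bracket in~\eqref{eq:sarsa} at time $s$ equals $\delta_s^0+e_s$, where $|e_s|\le b+2\|x_s\|$. Hence
\[
g\cdot(w_T-w_t)=\sum_{s=t}^{T-1}\alpha_s(\delta_s^0+e_s)y_s .
\]
Expand $E_T$ and $E_t$ around $g$, and sum the inequality of Lemma~\ref{lem:diss}. The terms $\alpha_TC_T(g)$ and $\alpha_tC_t(g)$ cancel, which leaves
\begin{equation}\label{eq:main}
E_T-E_t\le\|x_T\|^2-\|x_t\|^2-\frac c2\cD+X_t+X_T+2\sum_{s=t}^{T-1}\alpha_s|e_sy_s|,
\end{equation}
with $X_s:=\alpha_s|2C_s(g,x_s)+C_s(x_s)|$. We estimate the error terms in three groups.

\emph{The end points.} By~\eqref{eq:form} and Young's inequality,
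\[
X_s\le\frac c{32}\alpha_sY_s(g)^2+2Z^2\bar\alpha\Bigl(\frac{288}c+3\Bigr)\|x_s\|^2\le\frac c{32}\alpha_sY_s(g)^2+\frac18\|x_s\|^2 .
\]
Since $\alpha_tY_t(g)^2\le\cD$ and $\alpha_TY_T(g)^2\le2\cD$, it follows that
\[
X_t+X_T\le\frac{3c}{32}\cD+\frac18\bigl(\|x_t\|^2+b^2\bigr).
\]

\emph{The term $s=t$.} We have no bound on $x_t$ yet, so we use Young's inequality again:
\[
2\alpha_t|e_ty_t|\le\frac c{16}\alpha_ty_t^2+\frac{16\bar\alpha}c\bigl(2b^2+8\|x_t\|^2\bigr)\le\frac c{16}\cD+0.01\,b^2+0.03\,\|x_t\|^2 .
\]

\emph{The terms $s>t$.} Here $|e_s|\le5b$ and $|y_s|\le\nu^{s-t}|y_t|+\sum_{j=t+1}^s\nu^{s-j}|v_j|$. By~\eqref{eq:steps},
\[
\sum_{s\ge j}\alpha_s\nu^{s-j}\le\frac{\alpha_j}{1-(1+\bar\alpha)\nu}\le2Z\alpha_j .
\]
Because $g$ is $Mb$-separated, $|v_j|\le v_j^2/(Mb)$ for every $j$. Therefore
\[
2\sum_{s=t+1}^{T-1}\alpha_s|e_sy_s|\le20bZ\alpha_t|y_t|+\frac{40Z}M\cD\le\Bigl(\frac c{16}\cD+0.32\,b^2\Bigr)+\frac c{16}\cD .
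\]

Inserting the three estimates into~\eqref{eq:main} gives
\[
-b^2\le E_T-E_t\le1.5\,b^2-0.8\,\|x_t\|^2-\frac c5\cD .
\]
Thus $\|x_t\|\le2b$, which closes the induction, and $\cD\le12.5\,b^2/c$. For $t=t_0$, the sum in~\eqref{eq:back} is then at most $2\cD/(Mb)^2\le25/(cM^2)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sarsa}]
Given $t$, let $T$ maximize $E$ over $\{0,\dots,t\}$. Lemma~\ref{lem:back} with $t_0=0$ gives $\|w_T-w_0\|\le3b\le3B$. Since $E_t\le E_T$, we obtain $\|w_t\|\le1.01(\|w_0\|+3B)$. This proves the first bound.

In particular, $\ell:=\limsup E_t$ is finite. Choose $t_0$ such that $E_t\le\ell+R^2/2$ for $t\ge t_0$. There are arbitrarily large $T$ with $E_T\ge\ell-R^2/2$, and Lemma~\ref{lem:back} applies to each of them. When $T$ is large, every persistent feature has received a total step size greater than $1$ between $t_0$ and $T$. By~\eqref{eq:back}, $g$ is then orthogonal to all persistent features. Hence
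\[
\|\Pi w_t\|=\|\Pi(w_t-g)\|\le2B\qquad\text{for }t_0\le t\le T,
\]
and we let $T\to\infty$.

The initial trace entered only through the bound $\|z_t\|\le Z$, so the argument can be started at any time $t_1$.
\end{proof}

\section{Results: Properties of Q-learning}\label{sec:Q}

An exploratory action breaks the chain of transitions: the greedy feature is used as a target, but another feature is updated next. We now determine how often this may happen. In this section $\gamma>0$, and the step sizes are deterministic and nonincreasing, with $\sum_t\alpha_t^2<\infty$.

\subsection{Upper bounds}

\begin{theorem}[Boundedness under nearly greedy behaviour]\label{th:Q}
Assume that, for some $\Delta\ge0$ and all $t$, almost surely
\begin{equation}\label{eq:greedy}
\mathbb P\Bigl(w_t\cdot\phi_t\ge\max_aw_t\cdot\phi(S_t,a)-\Delta\ \Big|\ \cF_t\Bigr)\ge\gamma^2 .
\end{equation}
Then, almost surely, the iterates~\eqref{eq:Q} are bounded and
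\[
\|\Pi w_t\|\le2(R+\Delta)\left(\frac{210\,n^2\chi}{(1-\gamma)^2}\right)^{d}\qquad\text{for all large }t.
\]
\end{theorem}

\begin{example}\label{ex:policies}
The $\e$-greedy policy takes a uniformly random action with probability $\e$, and a greedy action otherwise. It satisfies~\eqref{eq:greedy} with $\Delta=0$ whenever $\e(1-1/m)\le1-\gamma^2$.

Under the softmax policy with temperature $\tau$, an action that is worse than the best by more than $\Delta$ has probability at most $e^{-\Delta/\tau}$. So~\eqref{eq:greedy} holds with $\Delta=\tau\log(m/(1-\gamma^2))$. Softmax Q-learning is therefore bounded at every fixed temperature and every discount.
\end{example}

Put $\eta=(1-\gamma)^2/(2n^2)$ and $M=104/\eta$. The following lemma takes the place of Lemma~\ref{lem:diss}. Its weights $\omega$ provide a strict margin even when~\eqref{eq:greedy} holds with equality.

\begin{lemma}\label{lem:rank}
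For every $g\in\R^d$ there is a function $h$ on the features, with $0\le h\le2\|g\|^2$, such that
\[
2v(\iota\gamma v'-v)\le\gamma^2h(\phi')-h(\phi)-\frac\eta2v^2
\]
for all features $\phi,\phi'$ and $\iota\in\{0,1\}$. Here $v=g\cdot\phi$ and $v'=g\cdot\phi'$.
\end{lemma}

\begin{proof}
Let $k(\phi)\le n-1$ be the number of features $\psi$ with $|g\cdot\psi|<|g\cdot\phi|$. Set $\omega(\phi)=1+\eta k(\phi)$ and $h(\phi)=\omega(\phi)(g\cdot\phi)^2$. The case $\iota=0$ follows from $\omega+\eta/2\le2$, so let $\iota=1$.

If $|v'|\le|v|$, then
\[
2v(\gamma v'-v)=\gamma^2v'^2-v^2-(v-\gamma v')^2\le\gamma^2h(\phi')-\bigl(1+(1-\gamma)^2\bigr)v^2,
\]
and $1+(1-\gamma)^2\ge\omega(\phi)+\eta/2$.

If $|v'|>|v|$, then $\omega(\phi')\ge1+\theta$, where $\theta:=\omega(\phi)-1+\eta\le n\eta$. Hence
\[
2\gamma vv'-\gamma^2h(\phi')\le\frac{v^2}{1+\theta}\le(1-\theta+\theta^2)v^2 .
\]
Adding $h(\phi)-2v^2$ to the right-hand side gives $(\theta^2-\eta)v^2$, which is at most $-\eta v^2/2$.
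\end{proof}

Let $\mu_t$ be the conditional law of $\phi_t$ given $\cF_t$, and put $\xi_t(\phi)=\mu_t(\phi)-\one\{\phi_t=\phi\}$. For each feature, the partial sums of $\sum_s\alpha_s\xi_{s+1}(\phi)$ form a martingale that is bounded in $L^2$. These $n$ series converge almost surely, so that
\[
\zeta_{t_0}:=2\alpha_{t_0}+2\sum_\phi\ \sup_{T>t\ge t_0}\Bigl|\sum_{s=t}^{T-1}\alpha_s\xi_{s+1}(\phi)\Bigr|\longrightarrow0\qquad\text{as }t_0\to\infty .
\]
We fix an outcome for which this holds. The rest of the argument is deterministic, and in particular $g$ may depend on the future.

\begin{lemma}\label{lem:backQ}
Let $b_0\ge R+\Delta$ and $\zeta_{t_0}\|w_T\|^2\le b_0^2$. Suppose that
\[
\|w_t\|^2\le\|w_T\|^2+b_0^2\qquad\text{and}\qquad\|w_{t+1}-w_t\|\le b_0\qquad\text{for }t_0\le t<T .
\]
Then~\eqref{eq:back} holds for the $g$ and $b$ that Theorem~\ref{th:round} assigns to $w_T$, $b_0$ and $M$.
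\end{lemma}

\begin{proof}
Let $\pi_s$ be the law $\mu_s$ conditioned on the event in~\eqref{eq:greedy}, and let $\bar\phi_s$ be its mean. Then $\gamma^2\pi_s\le\mu_s$, and $w_s\cdot\bar\phi_s$ is within $\Delta$ of $\max_aw_s\cdot\phi(S_s,a)$.

We use downward induction as before. Assume that $\|w_s-g\|\le2b$ for $t<s\le T$. Then $\|w_s-g\|\le3b$ for $t\le s\le T$. For $t\le s<T$ it follows that
\[
\Bigl|\max_aw_s\cdot\phi(S_{s+1},a)-g\cdot\bar\phi_{s+1}\Bigr|\le\|w_s-w_{s+1}\|+\Delta+\|w_{s+1}-g\|\le\Delta+9b .
\]
With $v_s=g\cdot\phi_s$, the bracket in~\eqref{eq:Q} thus equals $\iota_{s+1}\gamma\,g\cdot\bar\phi_{s+1}-v_s+e_s$, where $|e_s|\le13b$. By separation, $2|e_sv_s|\le26v_s^2/M=\eta v_s^2/4$.

Average the inequality of Lemma~\ref{lem:rank} over $\phi'\sim\pi_{s+1}$, and use $\gamma^2\pi_{s+1}\le\mu_{s+1}$. This gives
\[
2g\cdot(w_{s+1}-w_s)\le\alpha_s\Bigl(h(\phi_{s+1})-h(\phi_s)+\sum_\phi h(\phi)\xi_{s+1}(\phi)-\frac\eta4v_s^2\Bigr).
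\]
Since the step sizes are nonincreasing, summation by parts shows that
\[
\sum_{s=t}^{T-1}\alpha_s\bigl(h(\phi_{s+1})-h(\phi_s)\bigr)\le\alpha_t\max h .
\]
Writing $\cD=\sum_{s=t}^{T-1}\alpha_sv_s^2$, we conclude that
\[
2g\cdot(w_T-w_t)\le\zeta_{t_0}\|g\|^2-\frac\eta4\cD\le b^2-\frac\eta4\cD .
\]
Therefore
\[
\|w_t-g\|^2=\|w_T-g\|^2+\|w_t\|^2-\|w_T\|^2+2g\cdot(w_T-w_t)\le3b^2-\frac\eta4\cD .
\]
This closes the induction. For $t=t_0$ it also bounds the sum in~\eqref{eq:back} by $\cD/(Mb)^2\le12/(\eta M^2)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Q}]
Let $\Lambda=((M+1)\chi)^d$, and fix $t_0$ with $\zeta_{t_0}\le(6\Lambda)^{-2}$. Suppose that the weights are unbounded. Then there is a time $T$ such that $\|w_T\|=\max_{t_0\le t\le T}\|w_t\|$, $\|w_T\|>2\|w_{t_0}\|$, and
\[
b_0:=\frac{\|w_T\|}{6\Lambda}\ge R+\Delta .
\]
For $t_0\le t<T$ we have $\|w_{t+1}-w_t\|\le3\alpha_{t_0}\|w_T\|\le b_0$, so Lemma~\ref{lem:backQ} applies. It gives $\|w_T-w_{t_0}\|\le3\Lambda b_0=\|w_T\|/2$, a contradiction.

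The weights are thus bounded, and their increments tend to zero. Now take $b_0=R+\Delta$ and $\ell=\limsup\|w_t\|^2$. If $t_0$ is large enough, Lemma~\ref{lem:backQ} applies to every $T>t_0$ with $\|w_T\|^2\ge\ell-b_0^2/2$. As in the proof of Theorem~\ref{th:sarsa}, $g$ is orthogonal to the persistent features once $T$ is large. Hence $\|\Pi w_t\|\le2\Lambda b_0$ for all $t\ge t_0$. Finally, $M+1\le210n^2/(1-\gamma)^2$.
\end{proof}

\subsection{Divergence beyond the threshold}

\begin{theorem}[Sharp threshold for $\e$-greedy Q-learning]\label{th:threshold}
Let $m\ge2$ and $0\le\e\le1$, and assume also that $\alpha_0\le1/2$ and $\sum_t\alpha_t=\infty$. Then $\e$-greedy Q-learning is almost surely bounded, for all environments with $m$ actions, all finite feature sets and all initial weights, if and only if
\[
\e\Bigl(1-\frac1m\Bigr)\le1-\gamma^2 .
\]
When this inequality fails, there is a finite Markov decision process with zero rewards and $d=1$ in which $w_t\to\infty$ almost surely for every $w_0>0$.
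\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{th:Q} with Example~\ref{ex:policies}. For the converse we link many copies of Example~\ref{ex:A}. Let $\rho:=1-\e(1-1/m)<\gamma^2$, and choose $x$ with $\gamma x>1$ and $\rho x^2<1$.

The states are $1,\dots,N$. In state $k$, action $1$ has feature $x^{k-N}$ and leads to $k+1$, or to state $1$ if $k=N$. All other actions have feature $0$ and lead to state $1$. All rewards are zero and all flags equal $1$.

While $w_t>0$, action $1$ is the only greedy action, and it is taken with probability $\rho$. The update reads $w_{t+1}=w_t(1+\alpha_tf(S_t,A_t))$, where $f=0$ for the other actions and
\[
f(k,1)=x^{2(k-N)}(\gamma x-1)\quad(k<N),\qquad f(N,1)=\gamma x^{1-N}-1 .
\]
Since $|f|\le1$, the weight stays positive. So $(S_t,A_t)$ is an irreducible Markov chain, and its stationary law gives $(k,1)$ a mass proportional to $\rho^k$. The stationary mean $\bar f$ of $f$ is at least a positive multiple of
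\[
(\gamma x-1)\sum_{k=1}^{N-1}(\rho x^2)^k-(\rho x^2)^N,
\]
which is positive for large $N$. Fix such an $N$.

By the ergodic theorem, almost surely $\sum_{s<t}f(S_s,A_s)\ge\bar ft/2-K$ for all $t$, with a finite random $K\ge0$. Summation by parts, and the inequality $\log(1+u)\ge u-u^2$ for $|u|\le1/2$, now give
\[
\log\frac{w_t}{w_0}\ge\frac{\bar f}2\sum_{s<t}\alpha_s-K\alpha_0-\sum_s\alpha_s^2\longrightarrow\infty .\qedhere
\]
\end{proof}

\section{Elementary vectors and the size of the region}\label{sec:size}

For fixed $d$, $\sigma$, $\gamma$ and $\lambda$, the radius in Theorem~\ref{th:sarsa} is of order $R\kappa^d$. Both the constant $\kappa$ and the exponent $d$ are needed, even for a fixed policy.

We use the theorem of Tsitsiklis and Van Roy~\cite{TV} in the following form. Let $\gamma>0$, let the states form a finite, irreducible and aperiodic Markov chain, and let their features span $\R^d$. Let the step sizes be deterministic and nonincreasing, with $\sum\alpha_t=\infty$ and $\sum\alpha_t^2<\infty$. Then TD(0) converges almost surely to the unique $w$ at which the stationary mean of the update vanishes.

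\begin{theorem}[Lower bounds on the limiting region]\label{th:lower}
Let $R=1$, $\gamma>0$ and $0<\beta<1$.
\begin{enumerate}
\item For every finite feature set that spans $\R^d$, contains $0$ and has $\kappa>1$, there is a Markov chain on which TD(0) converges to a limit with $\|w\|\ge\beta\kappa$.
\item For every $d\ge2$ and $k>1$, there are features with $\kappa=k$ and $\sigma=d^{-1/2}$, and a Markov chain, on which TD(0) converges to a limit with $\|w\|\ge\beta\gamma^{d-1}\kappa^d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both chains have a hub state with feature $0$ and a self-loop.

(1) Let $\kappa=|u_o/u_i|$ for an elementary vector $u$. Introduce one further state for each feature. From the hub, jump to these states with probabilities proportional to the entries of $D$, and return at once. The reward is $1$ on leaving state $i$, and $0$ otherwise. The mean update vanishes when $\Phi^TD(e_i-\Phi w)=0$, that is, when $\Phi w=u^D$. By~\eqref{eq:GMPP}, some $D$ gives $\|w\|\ge|u^D_o|\ge\beta\kappa$.

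(2) We chain $d$ copies of Example~\ref{ex:A} on separated time scales, as~\cite{GMPP} does with chemical amplifiers. For $j=1,\dots,d$, state $a_j$ has feature $e_j/k$ and state $a_j'$ has feature $e_j$. Then $\kappa=k$ and $\sigma=d^{-1/2}$.

From the hub, jump to $a_j$ with probability $p_j>0$, and to $a_d'$ with probability $p_{d+1}>0$. For $j\ge2$, state $a_j$ leads to $a'_{j-1}$. The states $a_1$ and $a_j'$ lead to the hub. The reward is $1$ on leaving $a_1$, and $0$ otherwise.

The stationary masses of $a_j$ and $a_j'$ are proportional to $p_j$ and $p_{j+1}$. With the convention $\gamma w^{(0)}=1$, the coordinates of the limit therefore satisfy
\[
\frac{p_j}k\Bigl(\gamma w^{(j-1)}-\frac{w^{(j)}}k\Bigr)=p_{j+1}w^{(j)},\qquad\text{that is,}\qquad w^{(j)}=\frac{k\gamma\,w^{(j-1)}}{1+k^2p_{j+1}/p_j}.
\]
As all the ratios $p_{j+1}/p_j$ tend to zero, $w^{(d)}$ tends to $\gamma^{d-1}k^d$.
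\end{proof}

\begin{example}[Infinitely many features]\label{ex:infinite}
Allow all unit vectors of $\R^2$ as features, and let $\iota_t=0$, $r_t=1$ and $\|w_0\|\ge1$. At each step choose $\phi_t$ with $w_t\cdot\phi_t=1/2$. Then $\|w_{t+1}\|^2\ge\|w_t\|^2+\alpha_t/2$, so the weights diverge whenever $\sum\alpha_t=\infty$. The finiteness of the feature set cannot be dropped from Theorem~\ref{th:sarsa}.
\end{example}

\section{Summary and Discussion}\label{sec:discussion}

\subsection{Summary}
For finitely many features and a discount $\gamma<1$, the answer to question Q is as follows.
\begin{enumerate}
\item Sarsa($\lambda$) is bounded along every trajectory. The values of its persistent features enter a region that depends only on $\Phi$, $\gamma$, $\lambda$ and $R$ (Theorem~\ref{th:sarsa}).
\item Q-learning is almost surely bounded if it takes a nearly greedy action with probability at least $\gamma^2$. This includes softmax exploration at any fixed temperature (Theorem~\ref{th:Q}).
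\item For $\e$-greedy exploration this condition is also necessary (Theorem~\ref{th:threshold}).
\item The radius of the region grows at most as $\kappa^d$, and this exponent is sharp (Theorem~\ref{th:lower}).
\end{enumerate}

\subsection{Discussion}

\emph{Meaning of boundedness.} The theorems say nothing about the quality of the learned policy, and they give no rate of approach to the region. The threshold is restrictive in practice. For $\gamma=0.99$ and four actions it is $\e\approx0.027$, so the common choice $\e=0.1$ can diverge.

\medskip
\emph{Cases not covered.} We treat accumulating traces and $\gamma<1$ only, and Q-learning only with vanishing step sizes. Features that vary continuously need further assumptions, as Example~\ref{ex:infinite} shows. We have not optimized the numerical constants.

\medskip
\emph{Origin of the ingredients.} For $\gamma=0$, iteration~\eqref{eq:sarsa} is a sequence of relaxed projections onto hyperplanes. Boundedness is classical for such iterations~\cite{ADW,Meshulam}, as it is for the perceptron~\cite{BL}. With bootstrapping, a single update can move away from every fixed point by an amount proportional to $\|w\|$, as in Example~\ref{ex:A}. Lemmas~\ref{lem:back} and~\ref{lem:backQ} deal with this.

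Lemma~\ref{lem:diss} is a pathwise form of the contraction property in~\cite{TV}, and worst-case analysis of temporal-difference learning goes back to~\cite{SW}. Looking for a gap between scales, as in Theorem~\ref{th:round}, is a standard device; compare the tiers of~\cite{Anderson}. The use of elementary vectors to express the constants, and formula~\eqref{eq:GMPP}, come from~\cite{GMPP}; the chaining in Theorem~\ref{th:lower} resembles a construction there.

\subsection{Comparison with~\cite{Gordon01,ZTL,Meyn,LXZ}}
These are the closest results that we know of; the latest dates from 2025.

Theorem~\ref{th:sarsa} differs from~\cite{Gordon01} in allowing a change of policy at every step, eligibility traces and constant step sizes. Unlike~\cite{ZTL}, it needs no projection and no continuity of the policy. Its conclusion holds for each trajectory, and its radius involves no lower bound on exploration.

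The results of~\cite{Meyn,LXZ} use a modified softmax policy in an ergodic decision process, and the exploration probability permitted in~\cite{Meyn} is of order $(1-\gamma)^2$. Theorem~\ref{th:threshold} treats the $\e$-greedy policy itself, in any environment, and identifies the exact limit, which is of order $1-\gamma$. A factor $\gamma^2$ already appears in sufficient conditions for convergence under a fixed behaviour policy~\cite{MMR,Chen}. On the other hand, \cite{ZTL,LXZ} obtain rates under their stronger assumptions. Without some control of the visiting frequencies no such rates are possible, since a trajectory can postpone its visits to a feature for as long as it likes.

\begin{thebibliography}{99}

\bibitem{ADW} R. Aharoni, P. Duchet and B. Wajnryb. Successive projections on hyperplanes. \emph{J. Math. Anal. Appl.} 103, 1984.

\bibitem{Anderson} D. F. Anderson. A proof of the global attractor conjecture in the single linkage class case. \emph{SIAM J. Appl. Math.} 71, 2011.

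\bibitem{Baird} L. Baird. Residual algorithms: reinforcement learning with function approximation. \emph{ICML}, 1995.

\bibitem{BL} H. D. Block and S. A. Levin. On the boundedness of an iterative procedure for solving a system of linear inequalities. \emph{Proc. Amer. Math. Soc.} 26, 1970.

\bibitem{Chen} Z. Chen, S. Zhang, T. T. Doan, J.-P. Clarke and S. T. Maguluri. Finite-sample analysis of nonlinear stochastic approximation with applications in reinforcement learning. \emph{Automatica} 146, 2022.

\bibitem{ENV} F. Ekbatani, B. Natura and L. A. V\'egh. Circuit imbalance measures and linear programming. In \emph{Surveys in Combinatorics 2022}. Cambridge University Press, 2022.

\bibitem{Gordon96} G. J. Gordon. Chattering in SARSA($\lambda$). Technical report, Carnegie Mellon University, 1996.

\bibitem{Gordon01} G. J. Gordon. Reinforcement learning with function approximation converges to a region. \emph{Advances in Neural Information Processing Systems} 13, 2001.

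\bibitem{GMPP} T. de Greef, S. Masroor, M. A. Peletier and R. Pendavingh. Precision and sensitivity in detailed-balance reaction networks. arXiv:1601.00108, 2016.

\bibitem{LXZ} X. Liu, Z. Xie and S. Zhang. Linear Q-learning does not diverge in $L^2$: convergence rates to a bounded set. \emph{ICML}, 2025.

\bibitem{MMR} F. S. Melo, S. P. Meyn and M. I. Ribeiro. An analysis of reinforcement learning with function approximation. \emph{ICML}, 2008.

\bibitem{Meshulam} R. Meshulam. On products of contractions. \emph{Discrete Math.} 154, 1996.

\bibitem{Meyn} S. Meyn. The projected Bellman equation in reinforcement learning. \emph{IEEE Trans. Automat. Control} 69, 2024.

\bibitem{PP} T. J. Perkins and D. Precup. A convergent form of approximate policy iteration. \emph{Advances in Neural Information Processing Systems} 15, 2003.

\bibitem{SW} R. E. Schapire and M. K. Warmuth. On the worst-case analysis of temporal-difference learning algorithms. \emph{Machine Learning} 22, 1996.

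\bibitem{Stewart} G. W. Stewart. On scaled projections and pseudoinverses. \emph{Linear Algebra Appl.} 112, 1989.

\bibitem{Sutton99} R. S. Sutton. Open theoretical questions in reinforcement learning. \emph{EuroCOLT}, 1999.

\bibitem{SB} R. S. Sutton and A. G. Barto. \emph{Reinforcement Learning: An Introduction}. Second edition, MIT Press, 2018.

\bibitem{Todd} M. J. Todd. A Dantzig--Wolfe-like variant of Karmarkar's interior-point linear programming algorithm. \emph{Oper. Res.} 38, 1990.

\bibitem{TV} J. N. Tsitsiklis and B. Van Roy. An analysis of temporal-difference learning with function approximation. \emph{IEEE Trans. Automat. Control} 42, 1997.

\bibitem{ZTL} S. Zhang, R. Tachet des Combes and R. Laroche. On the convergence of SARSA with linear function approximation. \emph{ICML}, 2023.

\bibitem{ZXL} S. Zou, T. Xu and Y. Liang. Finite-sample analysis for SARSA with linear function approximation. \emph{Advances in Neural Information Processing Systems} 32, 2019.

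\end{thebibliography}

\end{document}
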